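\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Conical 3-uniform measures: exponentially many prime examples and a bound on the number of sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nimer showed that the light cone is the first term of an infinite sequence of $3$-uniform cones, with one term in each codimension. We show that $\RR^d$ contains exponentially many non-isometric $3$-uniform cones: at least $1.79^d$ when $d$ is large. These cones can be multiplied, and each of them factors uniquely into primes. Nimer's sequence consists of the powers of a single prime, whereas we construct at least $1.52^d$ primes in $\RR^d$.

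In the opposite direction, we prove that a $3$-uniform cone in $\RR^d$ has at most $C^d$ sheets, where $C$ is an absolute constant. This is optimal up to the value of $C$.
\end{abstract}

\section{Introduction}

Uniform measures arise as blow-ups of measures that have densities, and this gives them a central place in Preiss's rectifiability theorem \cite{P}. Their supports are analytic varieties \cite{KiP} and are uniformly rectifiable \cite{T}, but very few examples have been written down. This paper is about how many there are and how complicated they can be.

A Radon measure $\mu$ on $\RR^d$ is $n$-uniform if there is $c>0$ such that $\mu(B(x,r))=cr^n$ for all $r>0$ and all $x$ in its support. Such a measure is a multiple of $\HH^n$ restricted to its support \cite{KoP}, so we may speak of sets. By a \emph{$3$-uniform cone} we mean the support $\Sigma$ of a $3$-uniform measure such that $r\Sigma=\Sigma$ for all $r>0$. Its \emph{sheets} are the connected components of $\Sigma\setminus\{0\}$.

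For $n\le2$ every $n$-uniform measure is flat \cite{P}. In codimension one, Kowalski and Preiss \cite{KoP} proved that the non-flat examples are the light cone in $\RR^4$ and the cylinders over it. The first examples of a different kind are due to Nimer.

\begin{theorem}[\cite{N2}]\label{nimer}
For every $k\geq0$, the set
\[
C_k=\{x\in\RR^{k+4}\;;\;x_{l+4}^2=2^l(x_1^2+x_2^2+x_3^2)\text{ for }0\le l\le k\}
\]
is a $3$-uniform cone. Up to isometry, the $3$-uniform cones in $\RR^5$ are $\RR^3$, $C_0$ and $C_1$.
\end{theorem}

Counting the plane, this gives $d-2$ cones in $\RR^d$. Nimer also gives a spectral test that decides whether an edge coloring of a complete graph produces a cone, and describes one further example, with eight sheets in $\RR^7$. The test does not say how many colorings pass it.

To state our results, call a set $\Xi\subset\RR^k$ of $N$ points with centroid $0$ \emph{distance symmetric} if, for each $\xi\in\Xi$, the numbers $|\xi-\eta|^2/4$, $\eta\in\Xi$, are $0,1,\ldots,N-1$. This is Nimer's notion, rescaled. The associated cone is
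\[
K(\Xi)=\{(x,|x|\xi)\;;\;x\in\RR^3,\ \xi\in\Xi\}\subset\RR^{k+3}.
\]
It is $3$-uniform and has $N$ sheets. Replacing $\RR^3$ in this formula by another such cone defines a product,
\[
K(\Xi)*K(\Xi')=\{(y,|y|\xi')\;;\;y\in K(\Xi),\ \xi'\in\Xi'\}.
\]
We will see that the product is $3$-uniform, and that every $3$-uniform cone is, in exactly one way, an ordered product of \emph{primes}, that is, of non-flat cones which are not products of two non-flat cones. The cone $C_k$ is the product of $k+1$ copies of the light cone. Our main theorem replaces Nimer's linear count by an exponential one, even when products are disregarded.

\begin{theorem}\label{main}
For all sufficiently large $d$, there are at least $1.79^d$ pairwise non-isometric $3$-uniform cones spanning $\RR^d$, and at least $1.52^d$ of them are prime.
\end{theorem}

Taking cylinders gives exponentially many $n$-uniform measures, in terms of the codimension, for every $n\ge3$.

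The cone $C_k$ comes from the vertices of one rectangular box. Our construction uses two congruent boxes, in which each edge of the first is orthogonal to all edges of the second except one. Paired edges need not have the same length. The only constraint on the pairing is the Cauchy--Schwarz inequality, and exponentially many pairings satisfy it.

Our second theorem limits the size of every example.

\begin{theorem}\label{sheets}
There is an absolute constant $C$ such that every $3$-uniform cone in $\RR^d$ has at most $C^d$ sheets, and the number of such cones up to isometry is at most $\exp(C^d)$.
\end{theorem}

Since $C_{d-4}$ has $2^{d-3}$ sheets, the first bound is optimal up to the value of $C$. The idea is that a cone with many sheets fails to be flat at many scales, and that the centers of mass at these scales point in almost orthogonal directions.

Two natural questions are not settled here. We do not know whether $2^{d-3}$ is the exact maximum number of sheets. Nor do we know whether the number of cones is at most exponential in $d$: there is a wide gap between the counts in Theorems \ref{main} and \ref{sheets}.

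Section 2 collects known results and notation. In Section 3 we reduce the study of cones to that of finite sets and prove unique factorization. Section 4 contains the construction and the proof of Theorem \ref{main}. Theorem \ref{sheets} is proved in Section 5, apart from one lemma whose proof occupies the appendix.

\section{Preliminaries}

\subsection{Geometry and analysis}

We use the following description of the spherical component of a cone.

\begin{theorem}[\cite{N1,N2}]\label{link}
Let $\Sigma\subset\RR^d$ be a $3$-uniform cone and $\Omega=\Sigma\cap\Sph^{d-1}$. Then $\Omega$ is a finite disjoint union of round $2$-spheres, and
\begin{equation}\label{two}
\HH^2(\Omega\cap B(x,r))=\pi r^2\qquad\text{for }x\in\Omega,\ 0<r\le2.
\end{equation}
Conversely, the cone over a union of $2$-spheres in $\Sph^{d-1}$ that satisfies \eqref{two} is $3$-uniform.
\end{theorem}

Since $|x-y|^2=2-2\ip xy$, condition \eqref{two} says that $y\mapsto\ip xy$ maps area on $\Omega$ to $2\pi$ times length on $[-1,1]$. By Archimedes' theorem, a linear function that is not constant on a round $2$-sphere maps its area to a uniform measure on an interval.

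In the appendix we also need the theorems of Kirszbraun and Rademacher for a Hilbert space $H$: a Lipschitz map from a subset of $\RR^2$ to $H$ has a Lipschitz extension to $\RR^2$, and this extension is differentiable almost everywhere. See \cite{BL}.

\subsection{Discrete mathematics}

We write $q(\xi,\eta)=|\xi-\eta|^2/4$. Let $\Xi$ be distance symmetric with $N$ points. Averaging $|\xi-\eta|^2$ over $\eta$ gives $|\xi|^2+N^{-1}\sum_\eta|\eta|^2=2(N-1)$, so $|\xi|^2=N-1$. Hence, for each $\xi\in\Xi$,
\begin{equation}\label{inner}
\{\ip\xi\eta\;;\;\eta\in\Xi\}=\{N-1,N-3,\ldots,1-N\}.
\end{equation}
Conversely, $N$ vectors of squared length $N-1$ that satisfy \eqref{inner} have centroid $0$ and form a distance symmetric set. The \emph{rank} of $\Xi$ is the dimension of its span.

The intersection of $K(\Xi)$ with the sphere of radius $\sqrt N$ is $\Sph^2\times\Xi$. The inner product with a point $(\omega,\xi)$ of this set maps area on $\Sph^2\times\{\eta\}$ to $2\pi$ times length on $[\ip\xi\eta-1,\ip\xi\eta+1]$. By \eqref{inner} these intervals tile $[-N,N]$. So $K(\Xi)$ is $3$-uniform, as was shown in \cite{N2}.

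The cones $K(\Xi)$ and $K(\Xi')$ are isometric if and only if $\Xi$ and $\Xi'$ are. Indeed, for $N\ge2$ the origin is the only point that disconnects $K(\Xi)$. An isometry therefore fixes it, and maps the centers of the spheres in $\Sph^2\times\Xi$ to those in $\Sph^2\times\Xi'$. The converse is clear. We denote isometry by $\cong$.

\section{Description of 3-uniform cones by finite sets}

\subsection{The 2-spheres are parallel}

In order for our statements to cover all cones, we need the following preparatory lemma. For $d=5$ it is proved in \cite{N2}, and we follow Nimer's idea of starting from a smallest sphere.

\begin{lemma}\label{parallel}
Every $3$-uniform cone is isometric to $K(\Xi)$ for some distance symmetric set $\Xi$.
\end{lemma}

\begin{proof}
Let $S_1,\ldots,S_N$ be the spheres in Theorem \ref{link}. The sphere $S_j$ has center $c_j$ and radius $r_j$, and lies in $c_j+V_j$, where $V_j$ is a linear $3$-plane orthogonal to $c_j$. Let $P_j$ be the orthogonal projection onto $V_j$. For $x\in\Omega$, let $I_j(x)$ be the interval with endpoints $\ip x{c_j}\pm r_j|P_jx|$. By \eqref{two} and Archimedes' theorem, $P_jx\neq0$ and
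\begin{equation}\label{tiling}
\sum_j\frac{r_j}{|P_jx|}\,\chi_{I_j(x)}=\chi_{[-1,1]}\quad\text{almost everywhere.}
\end{equation}
In particular $|P_jx|\ge r_j$.

Suppose $r=r_1$ is the smallest radius, and call $j$ \emph{good} if $r_j=r$ and $V_j=V_1$. For $x\in S_1$ and good $j$, the interval $I_j(x)$ has endpoints $\ip{c_1}{c_j}\pm r^2$ and has coefficient $1$ in \eqref{tiling}. Assume that the good intervals do not cover $[-1,1]$, and let $\tau$ be the supremum of the uncovered set. By \eqref{tiling}, all other intervals lie in $[-1,\tau]$, and the coefficients of those that end at $\tau$ add up to $1$.

The function $x\mapsto\max I_j(x)$ is analytic on $S_1$. So it either equals $\tau$ identically or differs from $\tau$ on a dense open set. Let $J$ be the set of indices of the first kind that are not good. Then on $S_1$
\begin{equation}\label{poles}
\sum_{j\in J}\frac{r_j}{\ell_j}=1,\qquad\text{where }\ \ell_j(x)=|P_jx|=\frac{\tau-\ip x{c_j}}{r_j}.
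\end{equation}
Write $x=c_1+r\omega$. Each $\ell_j$ is a positive affine function of $\omega\in\Sph^2$, and \eqref{poles} extends to the complex quadric $\omega\cdot\omega=1$. Suppose that $\ell_j=a+\ip b\omega$ with $a>|b|>0$. Its zero set on the quadric is a nondegenerate conic, which contains a point where only the positive multiples of $\ell_j$ among the $\ell_i$ vanish. The sum in \eqref{poles} would have a pole there. Hence all $\ell_j$ are constant.

Fix $j\in J$. Then $P_1c_j=0$, and $|P_jc_1+rP_j\omega|$ does not depend on the unit vector $\omega\in V_1$. Comparing $\omega$ with $-\omega$, we get that $P_jc_1\perp P_jV_1$ and that $|P_j\omega|$ is a constant $t\le1$. If $t=0$, then $P_1$ vanishes on $S_j$, which is impossible. So $P_jV_1=V_j$ and $P_jc_1=0$. Now $rt=|P_jx|\ge r_j\ge r$ shows that $j$ is good, a contradiction.

Thus the good intervals cover $[-1,1]$, and by \eqref{tiling} all indices are good. For every $i$, the intervals with endpoints $\ip{c_i}{c_j}\pm r^2$ therefore tile $[-1,1]$. So $Nr^2=1$, and $\Xi=\{c_j/r\}$ satisfies \eqref{inner}.
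\end{proof}

\subsection{Products and unique factorization}

\begin{definition}
If $A$ and $B$ are distance symmetric sets and $A$ has $m$ points, we put
\[
A*B=\{(a,\sqrt m\,b)\;;\;a\in A,\ b\in B\}.
\]
A distance symmetric set with more than one point is prime if it is not isometric to a product of two such sets.
\end{definition}

On $A*B$ we have $q=q_A+mq_B$, so $A*B$ is distance symmetric. The product is associative, ranks add, and $K(A*B)=K(A)*K(B)$.

We call $\{\eta\in\Xi\;;\;q(\xi,\eta)<m\}$ the \emph{$m$-cluster} of $\xi$. The $m$-clusters of $A*B$ are the sets $A\times\{\sqrt m\,b\}$. In particular, they form a partition and are translates of one another.

\begin{theorem}\label{free}
Every distance symmetric set is isometric to a product $A_1*\cdots*A_l$ of primes, $l\ge0$. The ordered list of isometry classes of the factors is unique.
\end{theorem}

\begin{proof}
Existence follows by induction on the number of points. For uniqueness, let $A*B\cong A'*B'$, where $A$ and $A'$ are primes with $m\le m'$ points. An $m'$-cluster is a copy of $A'$, and it contains the $m$-cluster of each of its points. So it has the form $A\times\sqrt m\,E$ with $E\subset B$. From each of its points, $q_A+mq_B$ takes the values $0,\ldots,m'-1$ on it. Hence $E$ is a translate of a distance symmetric set. As $A'$ is prime, $E$ is a single point and $A\cong A'$. Both $\sqrt m\,B$ and $\sqrt m\,B'$ are isometric to the set of centroids of the $m$-clusters. So $B\cong B'$, and we conclude by induction.
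\end{proof}

\section{A family of prime 3-uniform cones}

\subsection{Pairs of boxes}

Fix $j\ge1$ and put $m=2^j$. Let $E_j=\{0,1,\ldots,j-1\}\cup\{j+1\}$, with weights
\[
w_a=2^a\quad(0\le a<j),\qquad w_{j+1}=3m.
\]

\begin{definition}\label{admissible}
A pair of bijections $\alpha,\beta:\{0,\ldots,j\}\to E_j$ is admissible if
\begin{enumerate}
\item $\alpha(i)+\beta(i)\ge2i$ for all $i$,
\item $\alpha(j)=j+1$ and $\beta(j)=j-1$,
\item $\alpha(0)+\beta(0)>0$.
\end{enumerate}
\end{definition}

Since $w_a\ge2^a$, condition (1) gives $w_{\alpha(i)}w_{\beta(i)}\ge4^i$. We can therefore choose mutually orthogonal spaces $H_0,\ldots,H_j$, with $H_i$ spanned by vectors $u_i,v_i$ such that
\[
|u_i|^2=w_{\alpha(i)},\qquad|v_i|^2=w_{\beta(i)},\qquad\ip{u_i}{v_i}=2^i.
\]
The space $H_i$ is a line if $\alpha(i)+\beta(i)=2i$ and neither $\alpha(i)$ nor $\beta(i)$ equals $j+1$. Otherwise it is a plane. Set
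\[
X=\{\pm u_0\pm\cdots\pm u_j\},\qquad Y=\{\pm v_0\pm\cdots\pm v_j\},\qquad\Xi_{\alpha,\beta}=X\cup Y.
\]

\begin{lemma}\label{boxes}
If $(\alpha,\beta)$ is admissible, then $\Xi_{\alpha,\beta}$ is a prime distance symmetric set with $4m$ points and rank $\sum_i\dim H_i$. Different admissible pairs give non-isometric sets.
\end{lemma}

\begin{proof}
Every point has squared length $\sum_a w_a=4m-1$. The inner products of $\xi\in X$ with the points of $X$ are the numbers
\[
\pm1\pm2\pm\cdots\pm\tfrac m2\pm3m,
\]
which list, once each, the odd integers of absolute value between $2m$ and $4m$. Its inner products with the points of $Y$ are the numbers
\[
\pm1\pm2\pm\cdots\pm\tfrac m2\pm m,
\]
which list the odd integers of absolute value less than $2m$. The same holds with $X$ and $Y$ exchanged. So the $4m$ points are distinct and satisfy \eqref{inner}. They span the sum of the spaces $H_i$.

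Suppose that $\Xi_{\alpha,\beta}\cong A*B$, where $A$ has $s$ points and $1<s<4m$. Then $s$ is a power of two.

Assume first that $s\le m$. Since $q\ge m$ between $X$ and $Y$, each $s$-cluster lies in $X$ or in $Y$. Two points with $q=1$ differ by $\pm2u_{\alpha^{-1}(0)}$ in the first case and by $\pm2v_{\beta^{-1}(0)}$ in the second. The clusters are translates of one another, so these two vectors are parallel. Hence $\alpha(i)=\beta(i)=0$ for some $i$. This contradicts (1) if $i>0$, and (3) if $i=0$.

Assume now that $s=2m$. Then there are two clusters, and two points lie in the same one exactly when their inner product is positive. Take $\eta,\eta'\in Y$ that differ only in the sign of $v_j$. By (2), $\ip\eta{\eta'}=3m-1>0$. But for $\xi\in X$ the numbers $\ip\xi\eta$ and $\ip\xi{\eta'}$ have opposite signs, because the term $\pm m$ decides the sign. This is a contradiction, so $\Xi_{\alpha,\beta}$ is prime.

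Finally, $X$ and $Y$ are the equivalence classes of the relation $|\ip\xi\eta|>2m$. The nonzero eigenvalues of $\sum_{\xi\in X}\xi\otimes\xi=2m\sum_iu_i\otimes u_i$ are simple, so $X$ determines the vectors $\pm u_i$, and likewise $Y$ determines the $\pm v_i$. Their lengths and inner products determine $\alpha$ and $\beta$ up to exchange, and (2) says which is which.
\end{proof}

\begin{example}
For $j=1$ there is one admissible pair. We may take
\[
u_0=(1,0,0,0),\quad u_1=(0,0,2,\sqrt2),\quad v_0=(1,\sqrt5,0,0),\quad v_1=(0,0,1,0).
\]
The points $\pm u_0\pm u_1$ and $\pm v_0\pm v_1$ give a prime cone with eight sheets in $\RR^7$.
\end{example}

\subsection{Construction of admissible pairs}

\begin{lemma}\label{count}
The number of non-isometric primes $\Xi_{\alpha,\beta}$ of rank $k$ is at least the coefficient of $x^k$ in
\[
P(x)=\frac{x^4(1-x+x^3+2x^4-3x^5+2x^6)}{(1-x)(1-x^2-2x^3)}.
\]
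All coefficients of $P$ are nonnegative.
\end{lemma}

\begin{proof}
We choose the values $\alpha(i),\beta(i)$ for $i=j,j-1,\ldots,0$ in turn, and keep track of the values not yet used. It is convenient to count the negative integers as unused. Consider the following sets of integers:
\begin{align*}
T_0(L)&=\{a\le L-1\}, & T_1(L)&=\{a\le L-2\}\cup\{L\},\\
T_2(L)&=\{a\le L-2\}\cup\{L+1\}, & T_3(L)&=\{a\le L-3\}\cup\{L-1,L\}.
\end{align*}
Removing $L-1+p$ from $T_s(L)$ leaves $T_{s'}(L-1)$ whenever $(s,p,s')$ is one of
\begin{gather*}
(0,0,0),\quad(0,-1,1),\quad(0,-2,3),\quad(1,1,0),\\
(1,-1,2),\quad(2,2,0),\quad(3,1,1),\quad(3,0,2).
\end{gather*}
We say that we are in state $st$ if, once the indices $i\ge L$ have been treated, the unused values of $\alpha$ and $\beta$ are $T_s(L)$ and $T_t(L)$. We start in state $11$, with $L=j+1$. The move $(p,p')$ sets $\alpha(i)=i+p$ and $\beta(i)=i+p'$ for $i=L-1$. We allow the following moves, and their mirror images under the exchange of $\alpha$ and $\beta$.
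\[
\begin{array}{c|l|l}
\text{state}&\text{moves with }p+p'=0&\text{moves with }p+p'>0\\ \hline
11&(1,-1)\to02&(1,1)\to00\\
02&(-2,2)\to30&(-1,2)\to10,\quad(0,2)\to00\\
03&(0,0)\to02,\quad(-1,1)\to11&(0,1)\to01\\
01&(-1,1)\to10&(0,1)\to00
\end{array}
\]
Take any sequence of moves that begins with $11\to02$ and ends at $00$, and let $j+1$ be its length. At the start the unused values are the negative integers together with $E_j$. At the end they are $T_0(0)$, the negative integers. So $\alpha$ and $\beta$ are bijections onto $E_j$. Condition (1) of Definition \ref{admissible} holds for every move, (2) is the first move, and (3) holds because every move into $00$ has $p+p'>0$. Different sequences give different pairs.

The value $j+1$ is used by $\alpha$ in the first move and by $\beta$ in the second. Each of these moves contributes $2$ to the rank. A later move contributes $1$ if $p+p'=0$ and $2$ otherwise. Let $W_{st}=W_{ts}$ be the generating function, with these last weights, of the sequences leading from $st$ to $00$. The table gives
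\begin{align*}
W_{11}&=2xW_{02}+x^2, & W_{02}&=xW_{03}+x^2W_{01}+x^2,\\
W_{03}&=xW_{02}+xW_{11}+x^2W_{01}, & W_{01}&=xW_{01}+x^2.
\end{align*}
Solving,
\[
W_{01}=\frac{x^2}{1-x},\qquad W_{03}=\frac{2x^3+x^4-x^5+2x^6}{(1-x)(1-x^2-2x^3)}.
\]
After two moves the state is $00$, $10$ or $30$. The generating function by rank is therefore $x^4(1+W_{01}+W_{03})=P(x)$, and Lemma \ref{boxes} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A set of rank $d-3$ gives a cone that spans $\RR^d$. Let $\rho=1.521\ldots$ be the real root of $\rho^3=\rho+2$. The only pole of $P$ of least modulus is a simple pole at $1/\rho$. So the coefficient of $x^k$ in $P$ is asymptotic to a positive multiple of $\rho^k$. This proves the statement about primes.

Now form all ordered products of the primes counted by $P$ and of the prime $\{-1,1\}$, which has rank one. By Theorem \ref{free} they are pairwise non-isometric. Their generating function by rank is
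\[
\frac1{1-x-P(x)}.
\]
The series $x+P(x)$ has nonnegative coefficients and a linear term. Hence the only pole of least modulus is the simple pole $x_0\in(0,1/\rho)$ defined by $x_0+P(x_0)=1$, and the coefficient of $x^k$ is asymptotic to a positive multiple of $x_0^{-k}$. Since $P(0.558)>0.45$, we have $1/x_0>1/0.558>1.79$.
\end{proof}

\section{The number of sheets}

In this section $\Xi\subset\RR^{d-3}$ is distance symmetric with $N$ points, $\Omega=\Sph^2\times\Xi\subset\RR^d$, $\sigma$ is area on $\Omega$, and $R=2\sqrt N$. The letter $C$ stands for absolute constants; it is essential that they do not depend on $d$. For $x\in\Omega$ we have $\sigma(B(x,r))=\pi\min(r,R)^2$. Thus $\sigma(B(z,r))\le4\pi r^2$ for all $z\in\RR^d$, and
\begin{equation}\label{radial}
\int\varphi(|y-x|^2)\,d\sigma(y)=\pi\int_0^\infty\varphi(u)\,du
\end{equation}
for $x\in\Omega$ and every bounded Borel function $\varphi$ supported in $[0,R^2]$. We measure flatness by
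\[
b(x,r)=\min_T\ \sup_{y\in\Omega\cap B(x,r)}\frac{\dist(y,T)}r,
\]
where $T$ ranges over the affine $2$-planes through $x$. The next lemma is proved in the appendix.

\begin{lemma}\label{nonflat}
There is an absolute constant $\delta_0>0$ such that $b(x,r)\ge\delta_0$ for all $x\in\Omega$ and $2\le r\le R$.
\end{lemma}

For $0<r\le R$, define
\begin{gather*}
F_r(z)=\frac1{r^2}\int\Big(1-\frac{|y-z|^2}{r^2}\Big)_+^4d\sigma(y),\\
m_r(z)=r\nabla F_r(z)=\frac8{r^3}\int(y-z)\Big(1-\frac{|y-z|^2}{r^2}\Big)_+^3d\sigma(y).
\end{gather*}
By \eqref{radial}, $F_r$ is constant on $\Omega$. As multilinear forms, its derivatives satisfy
\begin{equation}\label{derivatives}
\|D^lF_r\|\le Cr^{-l},\qquad l=1,2,3.
\end{equation}
Moment estimates like the following go back to Preiss \cite{P}; Tolsa \cite{T} uses related ones to find flat balls.

\begin{lemma}\label{moments}
Let $x\in\Omega$.
\begin{enumerate}
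\item If $0<s\le r\le R$, then $|\ip{m_r(x)}{m_s(x)}|\le Cs/r$.
\item There is an absolute $\varepsilon>0$ such that, if $2/\varepsilon\le r\le R$, then $|m_r(x')|\ge\varepsilon^2$ for some $x'\in\Omega\cap B(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\Omega$ we have $F_r(y)=F_r(x)$, so $|\ip{m_r(x)}{y-x}|\le C|y-x|^2/r$ by \eqref{derivatives}. Inserting this in the formula for $m_s(x)$ gives (1).

Differentiating twice and using \eqref{radial}, we find that $r^2D^2F_r(x)=2\pi(Q-I)$, where
\[
Q=\frac{24}{\pi r^4}\int(y-x)\otimes(y-x)\Big(1-\frac{|y-x|^2}{r^2}\Big)_+^2d\sigma(y)
\]
is positive semidefinite and has trace $2$. Let $T$ be the plane through $x$ in the direction of two leading eigenvectors of $Q$. The remaining eigenvalues are at most $2/3$. By \eqref{derivatives},
\[
\dist(y,T)\le3|(Q-I)(y-x)|\le Cr|m_r(y)-m_r(x)|+C|y-x|^2/r.
\]
So if $|m_r|\le\varepsilon^2$ on $\Omega\cap B(x,\varepsilon r)$, then $b(x,\varepsilon r)\le C\varepsilon$. For small $\varepsilon$ this contradicts Lemma \ref{nonflat}, which proves (2).
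\end{proof}

\begin{proof}[Proof of Theorem \ref{sheets}]
By Lemma \ref{parallel} it is enough to consider $K(\Xi)$. Let $\theta<1/2$ be a small absolute constant. Put $r_l=\theta^lR$, and suppose that $r_d\ge2/\varepsilon$. Starting from any $x_{-1}\in\Omega$, use Lemma \ref{moments}(2) to choose
\[
x_l\in\Omega\cap B(x_{l-1},r_l)\quad\text{with}\quad|m_{r_l}(x_l)|\ge\varepsilon^2,\qquad l=0,\ldots,d.
\]
Then $|x_d-x_l|\le2\theta r_l$. By \eqref{derivatives} and Lemma \ref{moments}(1), the vectors $e_l=m_{r_l}(x_d)$ satisfy
\[
|e_l|\ge\varepsilon^2-C\theta,\qquad|\ip{e_l}{e_{l'}}|\le C\theta^{|l-l'|}.
\]
If $\theta$ is small enough, their Gram matrix is strictly diagonally dominant. This gives $d+1$ independent vectors in $\RR^d$, which is absurd. Hence $r_d<2/\varepsilon$, that is, $N<\varepsilon^{-2}\theta^{-2d}$.

Finally, $\Xi$ is determined up to isometry by the matrix $(q(\xi,\eta))$, for which there are at most $N^{N^2}$ possibilities. Summing over $N$ gives the second assertion.
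\end{proof}

\appendix
\section{Appendix}

We prove Lemma \ref{nonflat} by showing that a very flat ball contains a flatter one of comparable size. We stretch the normal directions and pass to a limit in the excess density of the projected measure. This scheme, and the interpolation in Claim \ref{density}, are adapted from Pigati's recent work \cite{Pi}. Here the argument is local, and the ambient dimension is unbounded.

If $r\ge2$, then $B(x,r)$ contains a unit sphere of $\Omega$, so $b(x,r)\ge1/r$. Suppose that the lemma fails. Then there are sets $\Omega_i\subset\RR^{d_i}$ and balls centered on them, with radii $r_i\in[2,R_i]$, on which the flatness $\delta_i$ tends to $0$. We may choose them so that
\begin{equation}\label{minimal}
b(x,r)\ge\delta_i/2\qquad\text{for all }x\in\Omega_i,\ 2\le r\le R_i.
\end{equation}
Note that $r_i\ge1/\delta_i\to\infty$. Translate and dilate so that the chosen ball is $B(0,1)$. Then \eqref{radial} holds for $\varphi$ supported in $[0,1]$. We assume that $i$ is large and often omit it.

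Let $\Omega'=\Omega\cap B(0,1)$, the ball being closed. Write $x=(v(x),h(x))$, where $v(x)\in\RR^2$ is the component in the best plane. Then $|h|\le\delta$ on $\Omega'$, and for $x,y\in\Omega'$
\begin{equation}\label{pythagoras}
|x-y|^2-|v(x)-v(y)|^2=|h(x)-h(y)|^2\le4\delta^2.
\end{equation}
Let $Z=v(\Omega')$, and let $\nu$ be the image under $v$ of area on $\Omega'$. We write $D(v,r)$ for open discs in $\RR^2$.

\begin{claim}\label{net}
Every point of $D(0,1/4)$ is within $200\delta$ of $Z$.
\end{claim}

\begin{proof}
Put $s=400\delta$ and $t=4\delta$. If the claim fails at $v$, let $v(x_0)$ be a point of $Z$ nearest to $v$. Then $|v(x_0)|\le1/2$, and $v(x_0)$ lies on the boundary of a disc of radius $s/2$ that misses $Z$. Let $\nu'$ be the projection of area on $\Omega\cap B(x_0,s)$. Let $\chi$ be the indicator of $D(0,t)$ divided by $\pi t^2$, and put $g=\nu'*\chi$. Then $\int g=\pi s^2$, and $g$ vanishes outside a set of area
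\[
\pi(s+t)^2-\pi(s/2-t)^2=0.78\,\pi s^2.
\]
The function $\chi*\chi$ is radially nonincreasing, with integral $1$ and maximum $1/(\pi t^2)$. By \eqref{pythagoras}, $\nu'(D(z,\rho))\le\pi\rho^2+4\pi\delta^2$ for $z\in Z$. Integrating over the level sets of $\chi*\chi$ gives $\nu'*\chi*\chi\le1+4\delta^2/t^2=1.25$ on $Z$. So $\int g^2\le1.25\,\pi s^2$. Since $0.78\cdot1.25<1$, this contradicts the Cauchy--Schwarz inequality.
\end{proof}

Let $\eta(v)=\frac5\pi(1-|v|^2)_+^4$, which has integral $1$, and let $\eta_\theta(v)=\theta^{-2}\eta(v/\theta)$. From now on $0<\theta\le\theta_0=1/100$.

\begin{claim}\label{density}
We have $|\nu*\eta_\theta-1|\le C_\theta\delta^2$ on $D(0,1/5)$, where $C_\theta$ depends only on $\theta$.
\end{claim}

\begin{proof}
Let $f=\nu*\eta_\theta-1$. The bound holds on $Z\cap D(0,1/2)$ by \eqref{radial} and \eqref{pythagoras}. Moreover $\|D^2f\|\le C_\theta$. Given $v\in D(0,1/5)$, write $\nabla f(v)=|\nabla f(v)|e$ with $|e|=1$, and choose $z_\pm\in Z$ within $200\delta$ of $v\pm200\delta e$. Then $\pm\ip{\nabla f(v)}{z_\pm-v}\ge0$, and Taylor's formula gives
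\[
f(z_-)-C_\theta\delta^2\le f(v)\le f(z_+)+C_\theta\delta^2.\qedhere
\]
\end{proof}

Put $k_\theta=\eta_\theta*\eta_\theta$ and $A_{\theta,i}=\delta_i^{-2}(\nu_i*k_\theta-1)$. By Claim \ref{density}, for fixed $\theta$ these functions are uniformly bounded and uniformly Lipschitz on $D(0,1/10)$. We take all limits in $i$ along a fixed free ultrafilter, and ``for most $i$'' refers to it. Then $A_{\theta,i}$ converges uniformly on that disc to a continuous function $A_\theta$.

We can write $k_\theta(v)=\theta^{-2}\kappa(|v|^2/\theta^2)$, where $\kappa$ is $C^1$, nonincreasing and supported in $[0,4]$, and $\kappa'(0)=-\frac14\int|\nabla\eta|^2<0$. Choose $c\in(0,1)$ with $\kappa'\le-c$ on $[0,c^2]$. For $x\in\Omega'$ with $|v(x)|<1/10$, formulas \eqref{radial} and \eqref{pythagoras} give
\begin{equation}\label{energy}
\begin{split}
\delta^2A_{\theta,i}(v(x))&=\frac1{\theta^2}\int_{\Omega'}\Big[\kappa\Big(\frac{|v(y)-v(x)|^2}{\theta^2}\Big)-\kappa\Big(\frac{|y-x|^2}{\theta^2}\Big)\Big]d\sigma(y)\\
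&\ge\frac c{\theta^4}\int_{B(x,c\theta)}|h(y)-h(x)|^2\,d\sigma(y).
\end{split}
\end{equation}
In view of Claim \ref{net}, it follows that $A_\theta\ge0$.

\begin{claim}\label{measure}
There is a finite positive measure $A$ on $D_0=D(0,\theta_0)$ such that $A_\theta(v)\le C\theta^{-2}A(D(v,2\theta))$ whenever the closure of $D(v,2\theta)$ lies in $D_0$.
\end{claim}

\begin{proof}
For $\theta,\rho\le\theta_0$ we have $A_{\rho,i}*k_\theta=A_{\theta,i}*k_\rho$. In the limit, $A_\rho*k_\theta=A_\theta*k_\rho$ on $D_0$. Taking $\theta=\theta_0$ and evaluating at $0$ shows that the nonnegative functions $A_\rho$ are bounded in $L^1(D_0)$. Let $A$ be a weak limit along a sequence $\rho\to0$. The same identity then gives $A*k_\theta(v)=A_\theta(v)$, and the claim follows.
\end{proof}

Let $H$ be the ultraproduct of the spaces $\RR^{d_i-2}$, which is a Hilbert space. Let $\Gamma\subset D_0\times H$ consist of the points represented by sequences $(v(x_i),h(x_i)/\delta_i)$ with $x_i\in\Omega_i'$. By Claim \ref{net}, $\Gamma$ projects onto $D_0$. Also $|p|\le1$ for $(v,p)\in\Gamma$.

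\begin{claim}\label{tangent}
There are $(v_0,p_0)\in\Gamma$ and a linear map $L:\RR^2\to H$ such that
\[
\sup\big\{|p-p_0-L(v-v_0)|\;;\;(v,p)\in\Gamma,\ |v-v_0|\le\rho\big\}=o(\rho)\quad\text{as }\rho\to0.
\]
\end{claim}

\begin{proof}
By the Hardy--Littlewood maximal inequality, for large $M_0$ the set
\[
G=\{v\in D(0,\theta_0/2)\;;\;A(D(v,\rho))\le M_0\rho^2\text{ for all }\rho>0\}
\]
has positive area. Let $(v,p),(v',p')\in\Gamma$ be represented by $x_i,x_i'$, with $v\in G$. Suppose that $2|v-v'|/c<\theta<\theta_0/6$. For most $i$ we have $B(x_i',c\theta/2)\subset B(x_i,c\theta)$. Averaging the triangle inequality over the smaller ball, and using \eqref{energy} and Claim \ref{measure}, we get
\[
|p-p'|^2\le C\theta^2\big(A_\theta(v)+A_\theta(v')\big)\le CA(D(v,3\theta))\le CM_0\theta^2.
\]
Let $\theta$ decrease to $2|v-v'|/c$. Since $|p-p'|\le2$ in any case, there is $M$ such that
\begin{equation}\label{lipschitz}
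|p-p'|\le M|v-v'|\qquad\text{for }(v,p),(v',p')\in\Gamma\text{ with }v\in G.
\end{equation}
Over $G$, the set $\Gamma$ is therefore the graph of a Lipschitz map. Extend it to a Lipschitz map $\psi:\RR^2\to H$. Let $v_0\in G$ be a density point of $G$ at which $\psi$ is differentiable, and put $p_0=\psi(v_0)$ and $L=D\psi(v_0)$. Every point within $\rho$ of $v_0$ is within $o(\rho)$ of $G$, so the claim follows from \eqref{lipschitz}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{nonflat}]
Fix $\rho<\theta_0/2$ so small that the supremum in Claim \ref{tangent} is at most $\rho/8$. Represent $(v_0,p_0)$ by points $x_i\in\Omega_i'$, and $L$ by a bounded sequence of linear maps $L_i$. For most $i$, every $y\in\Omega_i\cap B(x_i,\rho)$ satisfies
\[
\big|h(y)-h(x_i)-\delta_iL_i\big(v(y)-v(x_i)\big)\big|\le\delta_i\rho/4,
\]
because a sequence of exceptions would represent a point of $\Gamma$ that violates the choice of $\rho$. Thus $b(x_i,\rho)\le\delta_i/4$. In the original scale this ball has radius $\rho r_i$, which lies in $[2,R_i]$ for large $i$. This contradicts \eqref{minimal}.
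\end{proof}

\end{document}
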